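\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{A Toom rule that reaches consensus in linear time despite failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'acs defined a biased variant $R^+$ of Toom's voting rule which, if nothing
fails, makes every configuration of the $n\times n$ torus homogeneous in $O(n)$
steps. He proved that $R^+$ increases the thickness of sets, as a step towards
showing that consensus is just as fast when failures occur. We find the exact
range of parameters in which thickness increases: if size is measured by the
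discrete span, his constant $6$ can be replaced by $5/3$, and by nothing
smaller. We then prove the consensus statement itself. From every initial
configuration, $R^+$ reaches near-consensus in $O(n)$ steps, even with $\eps n$
malicious failures in every $n$ steps. It also does so, with probability
$1-e^{-\Omega(n)}$, under random noise of a small constant rate. In the plane,
the noisy rule has exactly two extremal translation-invariant stationary
distributions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toom's rule}

We consider cellular automata with the states $0$ and $1$, on the plane $\bZ^2$
or on the torus $\bZ_n^2$. A configuration is identified with its set of ones.
Put
\[
 d_1=(0,0),\quad d_2=(1,0),\quad d_3=(0,1),\qquad \Delta=\{d_1,d_2,d_3\}.
\]
Toom's rule $R$ and the inflation $Q$ are
\[
 R(S)=\{p: |(p+\Delta)\cap S|\ge2\},\qquad Q(S)=S+\Delta .
\]

Toom \cite{Toom80} proved that the two homogeneous configurations are stable
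under $R$ when transitions fail with a small probability. Simpler proofs and
generalizations are found in \cite{BS,GacsProof,SST}, rates of convergence in
\cite{MP}, and recent results on asynchronous rules in \cite{CL}. These works
concern a system that starts in, or close to, one of its two phases. From other
starting points $R$ need not reach either phase quickly: without failures, a
horizontal strip around the torus stays in place forever.

\subsection{Global simplification}

To remove such strips, G\'acs \cite{Gacs89,Gacs90} used the biased rule
\[
 R^+=Q\circ R^2 .
\]

\paragraph{\bf Without failures.}
The rule $R^+$ still erases finite islands of either state. G\'acs showed that
it also makes every configuration of $\bZ_n^2$ homogeneous in $O(n)$ steps.
Components of ones must merge in order to survive, and they are never split, so
their number drops quickly.

\paragraph{\bf With failures.}
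A failure can split a component, and then this count is of no use. By waiting
for a long interval without failures, G\'acs obtained near-consensus in $O(n^2)$
steps when there are $o(n)$ malicious failures. He conjectured that $O(n)$ steps
suffice, and reported that fast convergence is seen experimentally in random
noise. The main theorem of \cite{Gacs90} was meant as a step in this direction.
It says that $R^+$ makes a set harder to split:
\begin{equation}\label{e:old}
 \Theta(R^+(S),6)\ge\Theta(S,6)+1 ,
\end{equation}
where $\Theta$ is the thickness defined in Section~\ref{s:main}. We know of no
later improvement of \eqref{e:old} or of the bound $O(n^2)$.

We give \eqref{e:old} its optimal form (Theorem~\ref{t:thick}) and prove the
conjecture (Theorems~\ref{t:main} and~\ref{t:cases}). The number of malicious
failures may be linear in $n$, which is the best possible order. The same
theorem covers random noise of constant rate, where the number of failures in
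$O(n)$ steps is of order $n^3$. We also classify the translation-invariant
stationary distributions in the plane (Theorem~\ref{t:plane}). Classifications
of this kind are known for the Stavskaya model; see \cite{GacsSurvey}.

Several ideas come from earlier work. From \cite{Gacs90} we take the idea of
tracing a cut backward in time, saving a point at each inflation, and the idea
of counting components against the available area. That $R$ respects
connectivity is shown there too, and it underlies Schensted's reduction for the
game of Y \cite{vR}. The induction in Lemma~\ref{l:toom} is Toom's, in the form
given to it in \cite{BS,GacsProof}.

\section{Some geometrical definitions}

\subsection{Tiles}

The set $p+\Delta$ is the \emph{tile} of $p$. Two sites are adjacent if they lie
in a common tile. The resulting graph $\G$ triangulates the plane, and its
\emph{faces} are the sets $p+\Delta$ and $p-\Delta$. Let
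\[
 L_1(x,y)=-x,\quad L_2(x,y)=-y,\quad L_3(x,y)=x+y,
\]
so that $L_1+L_2+L_3=0$. The distance in $\G$ is $|p-q|=\max_i|L_i(p-q)|$. The
ball $B(p,r)$ contains all shortest paths between its points.

The state of $p$ in $R^+(S)$ depends only on $S\cap(p+N)$, where
$N=\Delta+\Delta-\Delta\subset B(0,2)$. If
\[
 p_1\in R^2(S)\cap(p-\Delta),\quad p_2\in R(S)\cap(p_1+\Delta),\quad
 q\in S\cap(p_2+\Delta),
\]
we call $q$ a \emph{parent} of $p$. Every $p\in R^+(S)$ belongs to $R^+(\Pi)$,
where $\Pi$ is the set of its parents. Let $R^-$ be the rule followed by the
zeros, $R^-(X)=R^+(X^c)^c$. Put $\eta_1=\eta_2=0$, $\eta_3=1$. A move from $p$
to $q$ is an \emph{$i$-step} if $|q-p|\le2$ and $L_i(q)\ge L_i(p)+\eta_i$.

\begin{lemma}\label{l:step}
If $p\in R^+(X)$ or $p\in R^-(X)$, then for each $i$ there is an $i$-step from
$p$ to a point of $X$.
\end{lemma}

\begin{proof}
The maximum of $L_i$ on $\Delta$ is $\eta_i$, and it is attained twice. So going
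back through $R$ we can gain $\eta_i$, and going back through $Q$ we lose at
most $\eta_i$. For $R^-$, note that $R$ commutes with complementation, whence
$R^-(X)\subset R^2(X)$.
\end{proof}

\subsection{Triangles}

For integers $a,b,c$, the \emph{triangle} $L(a,b,c)$ is the set
$\{L_1\le a,\ L_2\le b,\ L_3\le c\}$, and its \emph{span} is $a+b+c$. On a
nonempty triangle, $R$ lowers $c$ by $1$ and $Q$ raises it by $1$.

Two triangles \emph{touch} if they contain equal or adjacent sites $p,p'$. Since
then $\sum_i\min(L_i(p),L_i(p'))\ge-1$, their union lies in a triangle whose
span is at most the sum of their spans plus $1$. In particular, a connected set
of $\ell$ sites lies in a triangle of span at most $\ell-1$.

Fix $\delta\ge1$. The \emph{cost} of a nonempty triangle is its span plus
$\delta$. Let $\Span(E)$ be the least total cost of a cover of the finite set
$E$ by triangles. This is monotone and subadditive, and there is an optimal
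cover in which no two triangles touch. In the notation of \cite{Gacs90} it is
$\mathrm{span}(E,\delta/3)$. The choice $\delta=1$ gives the discrete span,
while \eqref{e:old} uses $\delta=6$.

\subsection{Fences}

Let $\gamma$ be a finite family of closed walks in $\G$. The edges that it
traverses an odd number of times bound a unique finite set of faces, the
\emph{interior} of $\gamma$. For a site $p$ not on $\gamma$, let $w_\gamma(p)$
be $1$ if the faces at $p$ are interior, and $0$ otherwise. This is the winding
number mod $2$. It is additive in $\gamma$, constant along walks that avoid
$\gamma$, and zero outside any ball or triangle containing $\gamma$. If
$w_\gamma(p)=1$ we say that $\gamma$ \emph{encloses} $p$.

A \emph{link} over a set $Z$ is a walk with both ends in $Z$. Its length is the
number of its steps, and its inner vertices form its \emph{gap}. A \emph{fence}
over $Z$ is a closed walk divided into links over $Z$. The division points are
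its \emph{posts}. The set $Z$ will always consist of zeros, so a one can lie on
a fence only in a gap.

\section{The main results}\label{s:main}

\subsection{Cuts and thickness}

A \emph{cut} of a finite set $S\subset\bZ^2$ is a triple $(C,A_0,A_1)$ of
disjoint subsets of $S$ such that every path in $S$ from $A_0$ to $A_1$ meets
$C$. Its \emph{sides} are the sets $A_j\cup C$, and its parameters are
\[
 k=|C|,\qquad m=\min_j\Span(A_j\cup C).
\]
It is \emph{critical} if $m>\alpha k+\beta$. The \emph{thickness}
$\Theta_\delta(S,\alpha,\beta)$ is the least $k$ of a critical cut, or $\infty$
if there is none. The quantity $\Theta(S,6)$ in \eqref{e:old} is
$\Theta_6(S,6,0)$.

\begin{theorem}\label{t:thick}
Let $\delta\ge1$, $\alpha\ge\max(\delta,5/3)$ and $\beta\ge0$. If $S$ is finite
and connected, and $S'$ differs from $R^+(S)$ in $f$ sites, then
\[
 \Theta_\delta(S',\alpha,\beta+\alpha f)\ge\Theta_\delta(S,\alpha,\beta)+1-f .
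\]
For every $0\le\alpha<\max(\delta,5/3)$ this fails for some $S$ and $\beta$,
already with $f=0$.
\end{theorem}

Inequality \eqref{e:old} is the case $\delta=\alpha=6$, $\beta=f=0$.

\subsection{Consensus}

A \emph{failure pattern} is a set $F$ of space-time points $(p,t)$, with a value
$0$ or $1$ attached to each. Given $S_0$, we obtain $S_t$ from $R^+(S_{t-1})$ by
writing in the values of the failures of time $t$. Every sequence of
configurations arises in this way, so adaptive adversaries are included. Let
$S^0_t$ and $S^1_t$ be the trajectories obtained, with the same pattern, from
the all-zero and the all-one configuration.

The distance of $(p,t)$ and $(q,s)$ is $\max(|p-q|,|t-s|)$. Space-time points at
distance $1$ are adjacent.

\begin{theorem}[Main theorem]\label{t:main}
There are constants $\eps,c_0>0$ with the following property. Suppose that, on
the torus $\bZ_n^2$, every connected set of at most $n$ space-time points
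contains at most $\eps n$ failures. Then for every $S_0$ there is an
$\omega\in\{0,1\}$ such that
\[
 S_t=S^\omega_t\qquad\text{for all } t\ge c_0n .
\]
\end{theorem}

Thus after linear time exactly one bit about the initial configuration can
remain. Call the sites whose state differs from $\omega$ \emph{dissenting}.

\begin{theorem}\label{t:cases}
\begin{enumerate}
\item[(a)] If there are at most $f\le\eps n$ failures in any $n$ consecutive
steps, then at every time $t\ge c_0n$ only $O(f^2)$ sites dissent.
\item[(b)] Let $F$ be random, with $\Prob(A\subset F)\le\rho^{|A|}$ for all
finite $A$, where $\rho$ is below a certain positive constant. The values of the
failures and $S_0$ may depend on $F$. For every $T$ there is an event of
probability at least $1-n^2T\rho^{\eps n/2}$ on which $S_t=S_t^\omega$ for all
$t\in[c_0n,T]$, with one $\omega$. The probability that this event holds and a
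given site dissents at a given such time is $O(\rho)$.
\end{enumerate}
\end{theorem}

Part (a) with $f=o(n)$ is G\'acs's conjecture. Both linear orders are optimal.
Let $\ell=\lfloor n/4\rfloor$. Without failures, the triangle $L(0,0,\ell)$
needs about $\ell$ steps to vanish. Now let one failure per step write a $1$ at
$(\ell,0)$. The set then stays inside this triangle and always contains its
bottom side. Since $QR(X)\subset RQ(X)$, we have
$(R^+)^u(X)\supset Q^uR^{2u}(X)$. So from time $\ell$ on, the set contains a
triangle of span $\lfloor\ell/2\rfloor$, and both states keep a positive density
forever.

\begin{theorem}\label{t:plane}
On $\bZ^2$, let each space-time point independently be a failure of value $0$
with probability $\rho_0$, and one of value $1$ with probability $\rho_1$. Let
$\mu_\omega$ be the limit law of $S^\omega_t$. If $\rho_0+\rho_1$ is small
enough then $\mu_0\ne\mu_1$, and every translation-invariant stationary
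distribution is a mixture of $\mu_0$ and $\mu_1$.
\end{theorem}

\subsection{Outline of the proofs}

Instead of a cut we trace backward in time the fence of zeros that runs through
it. In each step \emph{every} gap of the fence becomes shorter by one
(Section~\ref{s:fences}). This gives Theorem~\ref{t:thick}
(Section~\ref{s:thick}).

In Section~\ref{s:fail} we set aside the zeros and ones that failures might
account for, and call the others firm. Two firm ones that are separated by a
fence have separated ancestors, however many failures occur nearby. In
Section~\ref{s:mix} we take many separated ones that are close together. If
failures are sparse around them, the number of their separated ancestors grows
exponentially, while the available area grows only quadratically. So at an
earlier time equally many lie within half the distance. This cannot go on, and
therefore a long path must have met failures at a positive rate.
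Section~\ref{s:cons} draws the consequences.

\section{The effect of the rule on fences}\label{s:fences}

\begin{lemma}\label{l:shadow}
Let $D$ be $\Delta$ or $-\Delta$. Let the closed walk $\gamma'$ arise from the
closed walk $\gamma$ by replacing each vertex $c$ with a nonempty sequence of
points of $c+D$, immediate repetitions being ignored. If $p$ is not on $\gamma$,
and $q\in p+D$ is not on $\gamma'$, then $w_{\gamma'}(q)=w_\gamma(p)$.
\end{lemma}

\begin{proof}
Draw the walks as polygons, and let $g$ be the centroid of $D$. We can
parametrize them so that $\gamma'-\gamma$ always lies in the convex hull of $D$,
and then $|\gamma'-g-\gamma|\le2/3$. The polygon $\gamma$ keeps distance at
least $1$ from $p$. So the linear homotopy from $\gamma$ to $\gamma'-g$ avoids
$p$, and $\gamma'$ winds around $p+g$ as often as $\gamma$ does around $p$.
Finally, $p+g$ is the center of the face $p+D$, of which $q$ is a corner.
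\end{proof}

We now pull a fence back through one rule. Links of length $0$ are kept during
the constructions and dropped at the end.

\paragraph{\bf Through $Q$.}
Let the posts lie outside $Q(X)$. For each post $a$, the set $a-\Delta$ misses
$X$. Given a link $c_0,\dots,c_\ell$ with $\ell\ge1$, put $h=\min(1,\ell-1)$ and
write $c_{h+1}-c_h=d_j-d_i$. Replace the link by
\[
 c_0-d_i,\ \dots,\ c_h-d_i=c_{h+1}-d_j,\ \dots,\ c_\ell-d_j ,
\]
which has length $\ell-1$. The two new ends belonging to a post $a$ lie in
$a-\Delta$. If they differ, join them by a link of length $1$. Each point of the
new gap is a point of the old gap minus an element of $\Delta$. If $\ell\ge3$,
the old gap is contained in the inflation of the new one.

\paragraph{\bf Through $R$.}
Let the posts lie outside $R(X)$. For each post $a$, at least two of the three
points $a+d_i$ lie outside $X$. So for a link with ends $a,b$ there is an $i$
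with $a+d_i\notin X$ and $b+d_i\notin X$. Translate the link by $d_i$, and join
the new ends at each post as before.

Both constructions yield a fence over $X^c$, and Lemma~\ref{l:shadow} applies to
both.

\begin{lemma}\label{l:pull}
From a fence $\gamma$ over $R^+(S)^c$ we can form a fence $\gamma'$ over $S^c$
with the following properties.
\begin{enumerate}
\item[(a)] Each link of length $\ell$ is replaced by one of length $\ell-1$.
Each post $a$ is replaced by a chain of at most $7$ links of length $1$, whose
vertices lie in $(a+N)\setminus S$.
\item[(b)] If $p\in R^+(S)$ is at distance more than $3$ from all gaps of
$\gamma$, and $q$ is a parent of $p$, then $w_{\gamma'}(q)=w_\gamma(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back through $Q$, $R$ and $R$. The chain that replaces a post has at most
$1$, $3$ and $7$ links after the three stages. In each stage, the distance
between the gaps and the point of the sequence $p,p_1,p_2,q$ decreases by at
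most $1$. These points are ones, so none of them lies on the fence of its stage.
Apply Lemma~\ref{l:shadow} three times.
\end{proof}

\section{The effect of the rule on thickness}\label{s:thick}

\subsection{Cuts made by fences}

A family $\gamma$ of closed walks defines a cut of any finite set $X$: let $C$
consist of the points of $X$ on $\gamma$, and $A_j$ of the other points of $X$
with $w_\gamma=j$. We will often use the following consequence of subadditivity.
\begin{itemize}
\item[($*$)] If a critical cut is changed so that $k$ drops by $\ell$, and each
side loses only a set of $\Span$ at most $\alpha\ell$, then the new cut is
critical.
\end{itemize}
For $\alpha\ge\delta$, any $\ell$ sites have $\Span$ at most $\alpha\ell$. So
does the smallest triangle containing a connected set of $\ell$ sites.

\begin{lemma}\label{l:normal}
Let $\alpha\ge\delta$. If $X$ has a critical cut, then one with the least $k$ is
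defined by a family of disjoint simple cycles, each of which contains a site
outside $X$.
\end{lemma}

\begin{proof}
Take a critical cut with the least $k$. By enlarging $A_0$ and $A_1$ we may
assume that they partition $X\setminus C$, with no edge between them. Among the
finite sets of faces that contain all faces at $A_1$ and none at $A_0$, choose
one with the shortest boundary $\gamma$. This boundary avoids $A_0\cup A_1$.

If a vertex had degree at least $4$ in $\gamma$, two of its edges would belong
to one face. All corners of this face would lie on $\gamma$, and adding or
removing the face would shorten $\gamma$. So $\gamma$ consists of disjoint
simple cycles. By ($*$) and the minimality of $k$, it passes through all of $C$.
If one of its cycles lay within $C$, deleting that cycle would change the sides
only in the smallest triangle containing it. By ($*$), this would again
contradict minimality.
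\end{proof}

We regard these cycles as fences whose posts are all their sites outside $X$.
Their gaps then partition $C$.

\subsection{The increase}

\begin{proof}[Proof of the inequality in Theorem~\ref{t:thick}]
First let $f=0$. Take the critical cut of $R^+(S)$ given by
Lemma~\ref{l:normal}; if there is none, there is nothing to prove. Let it have
parameters $k,m$, and $g=g_1+g_2$ nonempty gaps, of which $g_1$ are single
points. Pull the fences back through $Q$, $R$ and $R$. In the first stage the
$g_1$ short gaps disappear, and each of the others loses a point.

Fix $j\in\{0,1\}$. For the configurations $S$, $R(S)$, $R^2(S)$, $R^+(S)$ and
their fences, define $B_0,B_1,B_2,B_3$ respectively: the set consists of all
points of the gaps, and of the ones off the fences with $w=j$. Thus $B_3$ is a
side of the given cut. By Lemma~\ref{l:shadow} and the two constructions:
\begin{itemize}
\item $B_3$ lies in $Q(B_2)$, except for at most $g_1$ points;
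\item for $u=0,1$, the set $B_{u+1}$ lies in the union of $R(B_u)$ and the $g_2$
gaps of $B_u$, each translated by some $-d_i$.
\end{itemize}

Take an optimal cover of $B_u$ by triangles that do not touch. Then $R(B_u)$ is
covered by the triangles $R(I)$. Each gap, being connected, lies in one triangle
$I=L(a,b,c)$; let $g_I$ be the number of gaps in $I$. The three translates
$I-d_i$ arise from $R(I)=L(a,b,c-1)$ by raising one of the three parameters by
$1$. So $B_{u+1}$ is covered if each $I$ is replaced by a triangle whose span is
greater by at most $\min(3,g_I)-1$. Empty triangles are dropped. Since
$\min(3,x)-1\le2x/3$, and $Q$ adds $1$ to each span, we get
\[
 \Span(B_1)\le\Span(B_0)+\tfrac23g_2,\qquad
 \Span(Q(B_2))\le\Span(B_1)+g_2 .
\]
Therefore
\[
 \Span(B_3)\le\Span(B_0)+\tfrac53g_2+\delta g_1\le\Span(B_0)+\alpha g .
\]

The final fences define a cut of $S$, say with parameters $k',m'$. Their gaps
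have at most $k-g$ points, so $k'\le k-g$. The set $B_0$ exceeds the
corresponding side of this cut by at most $k-g-k'$ zeros. Hence
$m'\ge m-\alpha(k-k')$, and the cut is critical. A connected set has no critical
cut with $k'=0$. So $k\ge1$, hence $g\ge1$, and $k'\le k-1$ as required.

Now let $S'$ differ from $R^+(S)$ on a set $Y$ of $f$ sites, of which $f^-$ are
in $R^+(S)$. A cut $(C,A_0,A_1)$ of $S'$ gives the cut
\[
 \bigl((C\cup Y)\cap R^+(S),\ A_0\setminus Y,\ A_1\setminus Y\bigr)
\]
of $R^+(S)$. Here $k$ has grown by at most $f^-$, and $m$ has dropped by at most
$\delta(f-f^-)$. If $m>\alpha k+\beta+\alpha f$ held for the first cut, the
second one is critical. The case $f=0$ finishes the proof.
\end{proof}

\subsection{The constant is optimal}

\begin{proof}[Proof of the last sentence of Theorem~\ref{t:thick}]
If $\alpha<\delta$ and $\beta=0$, the cut $(\{p\},\emptyset,\emptyset)$ is
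critical. So a large triangle and its image both have thickness $1$.

Let $\delta\le\alpha<5/3$. Our example resembles the one in \cite{Gacs90} that
shows how $R$ can enlarge a part held by three thin connections. Put $s=100$ and
$\beta=6s+\delta-3\alpha$. For $\{i,j,l\}=\{1,2,3\}$ define the convex
\emph{hole}
\[
 H_i=\{-10s\le L_i<-s,\ L_j>-s,\ L_l>-s\}.
\]
Let $S$ be the big triangle $L(100s,100s,100s)$ minus the three holes. The
reversed triangle $T=\{L_1,L_2,L_3\ge-s\}$ is attached to the rest of $S$ only
at its corners $v_i$. The corner $v_i$ has $L_i=2s$, and it is the apex of the
cone $V_i=\{L_j,L_l\le-s\}$.

Within $B(0,5s)$, the rule $R$ produces the same picture with the line $L_3=-s$
moved to $L_3=-s-1$. So $R^2(S)$ has a central part $T'$ whose smallest
enclosing triangle has span $6s+4$. On $Q(T')$, each $L_i$ attains its maximum
at exactly two points, and it is larger on the rest of the inflated $i$th cone.
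These six points therefore cut $R^+(S)$, with $Q(T')$ as the smaller side. We
have $m=6s+5+\delta>6\alpha+\beta$, so $R^+(S)$ has thickness at most $6$.

It remains to show that $S$ has no critical cut with $k\le5$. Suppose it has
one, and take it as in Lemma~\ref{l:normal}.

No link with a nonempty gap has both ends in one hole, or both outside the big
triangle. Otherwise, replace the link by a walk in that hole, or outside. Let
$I$ be the smallest triangle containing the gap. A point $p\in S\setminus I$ has
$L_i(p)>\max_IL_i$ for some $i$. In the case of a hole, one of the two rays from
$p$ on which $L_i$ is constant misses both the hole and the gap. In the other
case, the big triangle minus $I$ is connected. So the sides do not change
outside $I$, up to exchanging their names, and ($*$) contradicts minimality.

Hence every such link runs from a point $a$ of a hole $H_j$ to a point $b$ of
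another hole $H_l$. Its length $\ell$ is at most $6$, and so it lies within
distance $12$ of $v_i$. Its points $p$ satisfy $L_l(p)\ge1-s-|p-a|$ and
$L_j(p)\ge1-s-|p-b|$, whence $L_i(p)\le2s+\ell-2$. Thus, if $k_i$ points of $C$
lie near $v_i$, they all have $L_i\le2s+k_i-1$.

From each point of $S\cap V_i$ with $L_i\ge2s+k_i$, and from each point of $S$
with $L_i<-10s$, a ray in $S\setminus C$ leads to the boundary of the big
triangle. So one side of the cut lies in the union of $T$, $C$ and the tips
$V_i\cap\{L_i<2s+k_i\}$. If all $k_i\ge1$, this gives
\[
 m\le6s+k-3+\delta\le\alpha k+\beta .
\]
If some $k_i=0$, then the bulk of $T$ is connected to the boundary as well. The
side in question then lies within distance $12$ of the corners, and
$m\le3(36+\delta)<\beta$. In both cases the cut is not critical.
\end{proof}

\section{The effect of failures}\label{s:fail}

In this section and the next we work in the plane, with an arbitrary set $F$ of
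failures. The trajectory $S_t$ is defined for all $t\ge0$ or for all integers
$t$. We write $X_t$ for the slice of a space-time set $X$ at time $t$. The
numbers $\lambda_1,\lambda_2,\dots$ are absolute constants in $(0,1]$.

\subsection{Noisy points}

A space-time point is \emph{$(\lambda,m)$-noisy} if it lies in a finite
connected set $W$, its \emph{witness}, with
\[
 |W\cap F|\ge\lambda\max(|W|,m).
\]
This property is preserved when $\lambda$ or $m$ is decreased. Let $E_\lambda$
be the set of $(\lambda,1)$-noisy points. Note that $F\subset E_1$.

\begin{lemma}\label{l:noisy}
Let $b,m\ge1$.
\begin{enumerate}
\item[(a)] A point within distance $bm$ of a $(\lambda,m)$-noisy point is
$(\lambda/(2b),bm)$-noisy.
\item[(b)] If a connected set $P$ with $|P|\le bm$ meets $E_\lambda$ at $m$ or
more different times, then all its points are $(\lambda/(3b),bm)$-noisy.
\end{enumerate}
\end{lemma}

\begin{proof}
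For (a), add a shortest path to the witness. For (b), choose witnesses for the
points of $P\cap E_\lambda$. The times of each witness form an interval. Take a
minimal subfamily of these intervals with the same union, ordered from left to
right. The odd-numbered intervals are disjoint, and so are the even-numbered
ones. This gives disjoint witnesses of total size $\Sigma\ge m/2$. Their union
with $P$ has at most $3b\Sigma$ points and at least $\lambda\Sigma$ failures.
\end{proof}

For a space-time set $X$, let $R^+[X]$ be the smallest set $D\supset X$ with
$D_t\supset R^+(D_{t-1})$ for all $t$. Define $R^-[X]$ in the same way. The next
lemma is Toom's stability theorem, with whole noisy regions in the place of
single failures.

\begin{lemma}\label{l:toom}
For every $\lambda\in(0,1]$ there is a $\lambda'>0$, depending only on
$\lambda$, such that $R^\pm[E_\lambda]\subset E_{\lambda'}$.
\end{lemma}

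\begin{proof}
Call $(q,t-1)$ an \emph{$i$-predecessor} of $(p,t)$ if the move from $p$ to $q$
is an $i$-step. Let $z\in R^\pm[E_\lambda]$. By Lemma~\ref{l:step}, $z$ lies in
a finite set $X$ each point of which either is in $E_\lambda$ or has
predecessors of all three kinds in $X$.

Choose a witness $W_y$ for each $y\in X\cap E_\lambda$. As in Vitali's covering
lemma, go through the witnesses by decreasing size, and keep each one that is
disjoint from those already kept. Let $Y$ be the set of the $y$ kept. Every
point of $X\cap E_\lambda$ is within distance $r_y=2|W_y|$ of some $y\in Y$, and
so it lies in
\[
 \Lambda_y=y+\{(p,s): s\ge-r_y,\ p\in L(r_y,r_y,2r_y-s)\}.
\]
This set has diameter $O(|W_y|)$. Each of its points above the bottom level has
predecessors of all three kinds in it.

Add the sets $\Lambda_y$ to $X$, and form a graph on $X$ as follows. If a point
has predecessors of all three kinds in $X$, fix one of each kind and join the
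point to them. Every other point lies in the bottom level of some $\Lambda_y$.
Assign it to one such $y$, and join all points assigned to the same $y$ to each
other. Consider a component of the part of this graph with times $\le t$. Its
points of time $t$, if there are any, form a \emph{cluster}, and the component
is the \emph{past} of the cluster.

Let the $L_i$ act on the site of a space-time point. We claim that, with an
absolute constant $A$, the following holds for any points $v_1,v_2,v_3$ of a
cluster. There is a set $Y'$ of elements of $Y$ that have points of the
cluster's past assigned to them, and a connected space-time set $W$ containing
the $v_i$ and all $W_y$ with $y\in Y'$, such that
\begin{equation}\label{e:toom}
 |W|+6\sum_iL_i(v_i)+27\le A\sum_{y\in Y'}|W_y| .
\end{equation}

We use induction on time. A cluster containing an assigned point consists of the
points assigned to one $y$. In this case take $Y'=\{y\}$, and let $W$ be $W_y$
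together with shortest paths from $y$ to the $v_i$. The left side of
\eqref{e:toom} is then $O(|W_y|)$, and this fixes $A$.

For any other cluster, let $u_i$ be the fixed $i$-predecessor of $v_i$. Then
$\sum_iL_i(u_i)\ge\sum_iL_i(v_i)+1$. Call a pair of fixed predecessors of one
point of the cluster a \emph{fork}; its points are at distance at most $4$. The
forks connect all the clusters that contain these predecessors. Take a minimal
tree of such clusters $X_1,\dots,X_e$ and $e-1$ forks that connects
$u_1,u_2,u_3$. Let $v^j_i=u_i$ if $u_i\in X_j$. Otherwise let $v_i^j$ be the
point of $X_j$ in the first fork on the way from $X_j$ to $u_i$.

In the sum $\sum_{j,i}L_i(v^j_i)$, a fork $\{x,x'\}$ contributes exactly one of
$L_i(x)$ and $L_i(x')$ for each $i$. Since $\sum_iL_i=0$, its contribution is at
least $-4$. Hence
\[
 \sum_{j,i}L_i(v_i^j)\ge\sum_iL_i(v_i)+1-4(e-1).
\]
By minimality, both points of every fork of the tree occur among the $v_i^j$.
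Apply the induction hypothesis to each $X_j$. The resulting sets $Y'_j$ are
disjoint, because the pasts are. The resulting sets $W_j$ can be joined to each
other and to the $v_i$ with at most $3(e-1)+6$ further points. Adding the $e$
inequalities \eqref{e:toom} now gives \eqref{e:toom} for the union.

Finally take $v_1=v_2=v_3=z$. The $W_y$ are disjoint, so
$|W\cap F|\ge(\lambda/A)|W|$.
\end{proof}

\subsection{Firm zeros and ones}

Let $D^0=R^-[F]$. By Lemma~\ref{l:toom}, $D^0\subset E_{\lambda_1}$. The zeros
of the trajectory outside $D^0$ are the \emph{firm zeros}, and they form the set
$Z$. A point within distance $2$ of $D^0$ is \emph{irregular}.

Let $e$ be a link of length $\ell$ over $Z_t$. A link over $Z_{t-1}$
\emph{precedes} $e$ if its ends are within distance $2$ of the respective ends
of $e$, and its length is at most
\[
 \begin{cases}
  \ell+14&\text{if an end of $e$ is irregular,}\\
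  \ell-1&\text{otherwise.}
 \end{cases}
\]
The \emph{admissible} links form the smallest class that contains the links of
length $1$ over every $Z_t$, and contains with each link all those preceding it.
A fence is admissible if its links are.

A \emph{trail} is a sequence of space-time points with consecutive times, whose
sites move by at most $2$ in each step. It can be made connected by inserting
one point per step.

\begin{lemma}\label{l:adm}
Every point within distance $3$ of an admissible link of length $\ell\ge2$ is
$(\lambda_2,\ell)$-noisy.
\end{lemma}

\begin{proof}
There are links $e_0,\dots,e_u$, each preceding the next, where $e_0$ is the
given link and $e_u$ has length $1$. Let $h$ of $e_1,\dots,e_u$ have an
irregular end. Then $\ell\le1-u+15h$, so $h\ge1$ and $\ell+u\le16h$. The link
$e_0$ and the two trails formed by the ends lie in a connected set of at most
$64h$ points. This set meets $E_{\lambda_1/4}$ at $h$ different times. Apply
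both parts of Lemma~\ref{l:noisy}.
\end{proof}

Let $D^1=R^+[E_{\lambda_2}]$. By Lemma~\ref{l:toom},
\[
 F\subset D^0\cap D^1,\qquad D^0\cup D^1\subset E_{\lambda_3}.
\]
The ones of the trajectory outside $D^1$ are the \emph{firm ones}, and they form
the set $U$. By Lemma~\ref{l:adm}, a firm one lies on no admissible link, and it
is at distance more than $3$ from the gaps of all such links. Two firm ones of
the same time are \emph{separated} if an admissible fence of that time encloses
exactly one of them.

\begin{lemma}\label{l:firm}
Let $S_{t-1}$ be defined.
\begin{enumerate}
\item[(a)] Every $p\in U_t$ has a parent in $U_{t-1}$. For every $a\in Z_t$, the
set $a+N$ meets $Z_{t-1}$.
\item[(b)] A fence $\gamma$ over $Z_t$ can be pulled back to a fence $\gamma'$
over $Z_{t-1}$. The posts of $\gamma'$ are within distance $2$ of posts of
$\gamma$, and each of its links has length $1$ or precedes a link of $\gamma$.
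If $p\in U_t$ is at distance more than $3$ from the gaps of $\gamma$, and its
parent $q$ is not on $\gamma'$, then $w_{\gamma'}(q)=w_\gamma(p)$.
\item[(c)] Firm parents of separated firm ones are separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Firm points are not failures. If all parents of $p$ were in $D^1$, then $p$
would be in $D^1$. If all zeros of $S_{t-1}$ in $a+N$ were in $D^0$, then $a$
would be in $D^0$. This proves (a).

For (b), apply Lemma~\ref{l:pull}. If a post $a$ is not irregular, the chain
replacing it consists of firm zeros. If it is irregular, choose
$a'\in(a+N)\cap Z_{t-1}$. Append the chain to the incoming link, and continue
along a shortest path to $a'$. Let the outgoing link begin with the reverse of
that path. The interior of the fence does not change, and a link gains at most
$7+4+4$ steps.

Part (c) follows, since $\gamma'$ is admissible if $\gamma$ is.
\end{proof}

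The \emph{ancestors} of a firm one are obtained by repeatedly taking firm
parents.

\section{Where firm zeros and ones are mixed}\label{s:mix}

The aim of this section is the following local statement.

\begin{theorem}\label{t:mix}
There are constants $c_1,\lambda_*>0$ with the following property. Let $r\ge10$
be an integer, and let the trajectory be defined from time $t-c_1r$ on. If every
site of $B(c,c_1r)$ is within distance $r$ of both $U_t$ and $Z_t$, then $(c,t)$
is $(\lambda_*,r)$-noisy.
\end{theorem}

\subsection{Calm windows}

Fix an integer $J\ge1$ with $(3/2)^J\ge(1920J)^2$, and put
\[
 K=80J,\qquad \kappa=(24K)^2\le(3/2)^J,\qquad M=2^{\kappa+2}.
\]
The \emph{window} of $(c,t)$ at scale $r$ is $B(c,3Kr)\times[t-Kr,t]$. Using a
grid of squares of side $r/4$, we divide $B(c,3Kr)$ into at most $\kappa$
\emph{cells} of diameter at most $r/2$. The point $(c,t)$ is \emph{calm} at
scale $r$ if it is not $(\lambda_4,r)$-noisy. We choose $\lambda_4$ so small
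that the window of a calm point has two properties.
\begin{itemize}
\item[(W1)] Every trail in the window has at most $r/50$ points within distance
$2$ of $D^0\cup D^1$.
\item[(W2)] Every admissible link that meets the window has length at most $r$.
\end{itemize}
This is possible. A trail with $m>r/50$ such points lies in a connected set of
at most $150Km$ points, which meets $E_{\lambda_3/4}$ at $m$ different times. So
Lemma~\ref{l:noisy} gives (W1). Lemmas~\ref{l:adm} and~\ref{l:noisy}(a) give
(W2).

\subsection{Enclosing a one}

\begin{lemma}\label{l:enclose}
Let $q\in U_s$, and let $B(q,40r)\times[s-3r,s]$ lie in the window of a point
that is calm at scale $r\ge10$. Let $A$ be either the set of all faces, or the
interior of a family $\gamma$ of admissible fences of time $s$ with
$w_\gamma(q)=1$. Suppose that every site of $B(q,20r)$ that is a corner of a
face of $A$ is within distance $r$ of $Z_s$. Then some admissible fence of time
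$s-3r$ lies in $B(q,31r)$ and encloses all ancestors of $q$ of that time.
\end{lemma}

\begin{proof}
Let $A'$ consist of the faces of $A$ contained in $B(q,20r)$. Let $\gamma_1$
consist of the links of $\gamma$ that meet this ball; in the first case it is
empty. Let $\zeta$ be the sum mod $2$ of the boundary of $A'$ and the edges of
$\gamma_1$. These two cancel on every edge with an end at distance less than
$20r$ from $q$. So by (W2) the vertices of $\zeta$ are at distance between $20r$
and $21r$ from $q$.

Each vertex $x$ of $\zeta$ is within distance $r$ of $Z_s$, by the hypothesis or
by (W2). Fix a shortest path $\pi_x$ from $x$ to $Z_s$. A vertex of odd degree
in $\zeta$ is a post, and its path is trivial. For each edge $xy$ of $\zeta$,
form a \emph{new} link out of $\pi_x$ reversed, $xy$, and $\pi_y$. It has length
at most $2r+1$, and its points are at distance between $19r$ and $22r$ from $q$.

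The paths $\pi_x$ cancel mod $2$. So the new links and the links of $\gamma_1$
add up to the boundary of $A'$. In particular each site occurs an even number of
times as an end, and the links can be arranged into fences. One of these fences,
$\sigma$, encloses $q$.

Pull $\sigma$ back $3r$ times by Lemma~\ref{l:firm}(b). Its posts stay in
$B(q,28r)$. Consider the successive links that come from one new link. By (W1),
at most $2r/50$ of them have an irregular end. So their length never exceeds
\[
 2r+1+14\cdot2r/50\le3r .
\]
Moreover it reaches $1$ or $0$ within the $3r$ steps, since
$2r+1-3r+15\cdot2r/50<1$. From then on the link is admissible or has been
dropped. All other links are admissible throughout. Hence the final fence is
admissible, and it lies in $B(q,31r)$.

During these steps the ancestors of $q$, and the ends of the links, move by at
most $6r$. So the ancestors keep a distance of at least $19r-6r-6r-3r>3$ from
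the links that are not yet admissible. Being firm, they also keep away from the
gaps of the admissible links. By Lemma~\ref{l:firm}(b) they remain enclosed.
\end{proof}

\subsection{Halving the scale}

A \emph{crowd} of size $r$ is a set of $M$ pairwise separated firm ones of the
same time, with diameter at most the integer $r$. Since its $M$ sites are
distinct, $r\ge10$.

\begin{lemma}\label{l:halve}
Let $P$ be a crowd of size $r$ at time $t$, let $c\in P$, and let $(c,t)$ be
calm at scale $r$. Then the ancestors of $P$ at time $t-Kr$ include a crowd of
size $\lfloor r/2\rfloor$.
\end{lemma}

\begin{proof}
The ancestors in question stay in $B(c,(2K+1)r)$, well inside the window. We
show that if $P$ has $\nu\ge M$ pairwise separated ancestors at a time
$t'=t-80jr$, where $0\le j<J$, then it has at least $3\nu/2$ at time $t'-80r$.
After $J$ such stages there are at least $\kappa M$ of them, and one cell
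contains $M$.

Let $p$ be one of the $\nu$ points, and let $s=t'-77r$. For each $i$, follow a
trail of ancestors from $p$ to a point $q_i\in U_s$, as follows. At distance
more than $2$ from $D^1$ all parents are firm, and we take an $i$-step to a
parent, by Lemma~\ref{l:step}. Elsewhere we take any firm parent, losing at most
$3$ in $L_i$ compared with an $i$-step. By (W1),
\[
 L_2(q_2-q_1)+L_3(q_3-q_1)=\sum_iL_i(q_i)\ge77r-9r/50\ge76r .
\]
So $p$ has ancestors $q,q'\in U_s$ with $|q-q'|\ge38r$.

The \emph{type} of a site $x$ that lies on no admissible link of time $s$ is the
function $\sigma\mapsto w_\sigma(x)$ on the admissible fences of time $s$. By
Lemma~\ref{l:firm}(c), the $\nu$ points $q$ have distinct types. Call a site of
$B(c,3Kr)$ \emph{deep} if its distance from $Z_s$ exceeds $r$. By (W2), a point
of the window on an admissible link of time $s$ is within $r/2$ of $Z_s$. Hence
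no such link meets a shortest path between two deep sites of one cell, and these
sites have the same type. The types of the deep sites therefore span a vector
space of dimension at most $\kappa$ over the two-element field.

For at least $\nu-2^\kappa\ge3\nu/4$ of the points $q$, the type lies outside
this space. For such a $q$, linear algebra gives a finite family $\gamma$ of
admissible fences that encloses $q$ but no deep site. Lemma~\ref{l:enclose}
applies to it. We get an admissible fence of time $s-3r=t'-80r$, lying in
$B(q,31r)$ and enclosing the ancestors of $q$. The ancestors of $q'$ at that
time are at distance at least $32r$ from $q$, so they are not enclosed.

Thus each of these $3\nu/4$ points $p$ has two separated ancestors at time
$t'-80r$. Ancestors of different points $p$ are separated by
Lemma~\ref{l:firm}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
Put $r_0=200Mr$ and $c_1=1000KM$. Choose firm ones $q_1,\dots,q_M$ of time $t$,
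with $q_j$ within distance $r$ of $c+(100jr,0)$. If one of them is not calm at
scale $r$, Lemma~\ref{l:noisy}(a) finishes the proof. Otherwise apply
Lemma~\ref{l:enclose} to each $q_j$, with $A$ the set of all faces. Choosing one
ancestor of each $q_j$, we obtain a crowd $P_0$ of size $r_0$ at time
$t_0=t-3r$.

Given a crowd $P_j$ of size $r_j$ at time $t_j$, choose $p_j\in P_j$ and put
$t_{j+1}=t_j-Kr_j$. If $(p_j,t_j)$ is calm at scale $r_j$, Lemma~\ref{l:halve}
gives a crowd $P_{j+1}$ of size $r_{j+1}=\lfloor r_j/2\rfloor$. If it is not,
call $j$ \emph{bad}, and take one ancestor of each point of $P_j$. This gives a
crowd $P_{j+1}$ of size $r_{j+1}=5Kr_j$.

Since always $r_j\ge10$, there is a first $e$ with
$\Sigma=r_0+\dots+r_e\ge4r_0$. We stop there. Only times
$\ge t_0-4Kr_0\ge t-c_1r$ have been used. Let $\Sigma'$ be the sum of $r_j$ over
the bad $j<e$. Then
\[
 \Sigma\le r_0+\Sigma/2+5K\Sigma',\qquad\text{so}\qquad K\Sigma'\ge\Sigma/20 .
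\]

For each $j<e$, join $(p_j,t_j)$ to $(p_{j+1},t_{j+1})$ by a shortest path. It
has at most $3Kr_j$ steps and visits all times in between. If $j$ is bad, the
whole path lies in $E_{\lambda_4/(6K)}$, by Lemma~\ref{l:noisy}(a). So the union
of the paths is a connected set of at most $4K\Sigma$ points, which meets
$E_{\lambda_4/(6K)}$ at $\Sigma/20$ or more different times. By
Lemma~\ref{l:noisy}(b), the point $(p_0,t_0)$ is $(\lambda_5,\Sigma)$-noisy. It
is within distance $r_0\le\Sigma$ of $(c,t)$, and Lemma~\ref{l:noisy}(a)
completes the proof.
\end{proof}

\section{Consensus}\label{s:cons}

\subsection{The torus}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lift the trajectory and the failures periodically to the plane. A finite
connected set $W$ is traversed by a walk with at most $2|W|$ vertices. Cut this
walk into pieces of at most $n$ vertices. Each piece projects injectively to the
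torus, so
\[
 |W\cap F|\le3\eps\max(|W|,n).
\]
Hence no point is $(\lambda,n)$-noisy with $\lambda>3\eps$. We choose $\eps$ so
that $3\eps<\min(\lambda_*,\lambda_3/9)$.

Let $r=10n$ and $t_1=c_1r$. The sets $U_{t_1}$ and $Z_{t_1}$ are periodic. If
both were nonempty, every site would be within distance $r$ of both, and
Theorem~\ref{t:mix} would give a $(\lambda_*,n)$-noisy point. So one of them is
empty, say $U_{t_1}$. By Lemma~\ref{l:firm}(a), $S_t\subset D^1_t$ for all
$t\ge t_1$.

By monotonicity, $S_t^0\subset S_t$. A point of $S_t\setminus S^0_t$ is not a
failure, so there is a point of $S_{t-1}\setminus S^0_{t-1}$ within distance $2$
of it. If $S_t\ne S_t^0$ for some $t\ge t_1+n$, we therefore get a trail of $n$
steps within $D^1\subset E_{\lambda_3}$. By Lemma~\ref{l:noisy}(b) its points
are $(\lambda_3/9,n)$-noisy, which is impossible. So $S_t=S_t^0$ for all
$t\ge t_1+n$.

If $Z_{t_1}$ is empty, the same argument applied to the zeros gives $S_t=S^1_t$.
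\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cases}]
The ones of $S^0$ lie in $D^1$, and the zeros of $S^1$ lie in $D^0$. So under
the hypothesis of Theorem~\ref{t:main}, a dissenting point of a time
$t\ge c_0n$ lies in $E_{\lambda_3}$. Its witness has fewer than $n$ points,
since no point is $(\lambda_3,n)$-noisy. We may therefore regard the witness as
a set on the torus.

(a) The hypothesis of Theorem~\ref{t:main} holds. The witnesses of the
dissenting sites of time $t$ lie within the times $(t-n,t+n)$, which contain at
most $2f$ failures. Select disjoint witnesses by decreasing size, as in
Lemma~\ref{l:toom}. Their sizes add up to at most $2f/\lambda_3$. So the
dissenting sites are covered by balls of total radius at most $4f/\lambda_3$,
and there are $O(f^2)$ of them.

(b) Discard the failures after time $T$. A space-time point has at most $20$
neighbors. A connected set of at most $m$ points is covered by a walk with $2m$
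vertices from any of its points, and there are at most $2^{2m}$ ways to mark
positions on such a walk. Hence, for a given $z$,
\begin{equation}\label{e:count}
 \Prob\left(\begin{array}{c}\text{$z$ lies in a connected set of at most $m$
 points}\\ \text{that contains at least $k$ failures}\end{array}\right)
 \le1600^m\rho^k .
\end{equation}
So the hypothesis of Theorem~\ref{t:main} fails with probability at most
$n^2T\,1600^n\rho^{\eps n}$. For small $\rho$ this is at most
$n^2T\rho^{\eps n/2}$. A witness with $k$ failures has at most $k/\lambda_3$
points. So a given point has a witness with probability at most
$\sum_{k\ge1}(1600^{1/\lambda_3}\rho)^k=O(\rho)$.
\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Extend a translation-invariant stationary distribution to a stationary process
$(S_t)_{t\in\bZ}$, together with its failure pattern. Now let $S^0$ and $S^1$ be
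the monotone limits of the trajectories started from the homogeneous
configurations in the remote past. They are functions of the pattern, their
slices have the laws $\mu_0$ and $\mu_1$, and $S^0_t\subset S_t\subset S^1_t$.

The estimate \eqref{e:count} holds with $\rho=\rho_0+\rho_1$. As before, a point
lies in $E_{\lambda_3}$ with probability $O(\rho)$, so $\mu_0\ne\mu_1$. With
$\lambda=\min(\lambda_*,\lambda_3/9)$, a given point is $(\lambda,m)$-noisy with
probability at most $\sum_{k\ge\lambda m}(1600^{1/\lambda}\rho)^k$, which tends
to $0$. So almost surely no point is $(\lambda,m)$-noisy for arbitrarily large
$m$.

The random sets $U_t$ and $Z_t$ have translation-invariant laws. By the ergodic
theorem, such a set is almost surely either empty or of positive density. In the
latter case it meets the $r$-fold dilate of any fixed square, for all large $r$.
So if both sets were nonempty, the hypothesis of Theorem~\ref{t:mix} would hold
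at the origin for all large $r$. Therefore, almost surely, one of them is empty
at each time. By Lemma~\ref{l:firm}(a), it follows that $U=\emptyset$ or
$Z=\emptyset$.

If $U=\emptyset$, a point of $S\setminus S^0$ would start an infinite trail in
$E_{\lambda_3}$. Lemma~\ref{l:noisy}(b) excludes this, so $S=S^0$. Similarly,
$Z=\emptyset$ gives $S=S^1$. The event $S=S^0$ is translation-invariant, and the
failure pattern is ergodic under translations. Hence the event is independent of
the pattern, and the law of $S_0$ is a mixture of $\mu_0$ and $\mu_1$.
\end{proof}

\section{Conclusion}

The range of $\alpha$ in Theorem~\ref{t:thick} is exact, and the time and the
number of failures in Theorem~\ref{t:cases}(a) have the right order. The
constants in the consensus theorems, however, are extremely poor, mainly because
of the choice $M=2^{\kappa+2}$. We do not know the largest rate of malicious
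failures that $R^+$ tolerates. We have shown only that it is positive and at
most one per step.

Theorem~\ref{t:plane} says nothing about stationary distributions that are not
translation-invariant. Nor does it apply to $R$ itself, since it is the
inflation that closes the gaps of a fence. The continuous-time question raised
in \cite{Gacs90} is also left open: our construction moves each link rigidly,
and this relies on synchronous updating.

\medskip
\noindent{\bf Key words:} Cellular automata, Toom's rule, thickness, consensus,
fault tolerance.

\end{document}
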